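# A common lottery is better for every student in popular matching markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether applicants gain when colleges rank them in a correlated way. Existing answers concern large-market limits and require symmetry, a parametric model of preferences, or an assumption on equilibrium cutoffs. We prove an exact result for finite markets with arbitrary preferences and capacities. Suppose that students rank all colleges, that there are more students than seats, and that each college is the first choice of at least as many students as it has seats. Then every student strictly prefers one common lottery to independent lotteries, in the sense of first-order stochastic dominance. The threshold on first choices is sharp, and we bound the possible loss when it is not met. In the continuum model, we construct a path of increasing correlation from independent lotteries to a common lottery along which all cutoffs weakly fall and all students weakly gain. The corresponding statement for Gaussian correlation is false.

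## 1. Introduction

A school district that rations seats by lottery must decide whether to draw one number per student or one number per student and school. New York City does the former and Chile the latter (see Mukhopadhyay et al. 2026). A similar choice arises when employers or colleges decide whether to share a screening algorithm (Kleinberg and Raghavan 2021, Peng and Garg 2023). In each case the choice determines the correlation between the rankings that an applicant faces.

Correlation has two opposing effects. It removes second chances, since a student rejected by one college is likely to be rejected by the next. It also changes the competition for seats, and thereby the admission cutoffs. The second effect runs through chains of rejections that depend on everyone's preferences, which makes it hard to sign.

Castera, Loiseau, and Pradelski (2025) show that correlation raises the number of first choices *provided that* it lowers every cutoff. They verify this hypothesis for two colleges and for symmetric or nearly symmetric markets, find numerically that it can fail, and ask for stronger guarantees. Allman, Ashlagi, and Nikzad (2023) show that all students prefer a common lottery when every college is *popular*, meaning that its first-choice demand exceeds its capacity. Their theorem assumes a continuum of students with multinomial logit preferences.

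We show that neither the continuum nor any model of preferences is needed. Consider a market with $n$ students, and a student whose $k$ favorite colleges have $K$ seats while the other colleges have $O$ seats. In a popular market with complete lists,

$$
\mathbb P(\text{top }k\text{ under independent lotteries})\ \le\ \frac{K}{n-O}\ \le\ \mathbb P(\text{top }k\text{ under a common lottery}).
$$

The middle term is the chance she would have if the $O$ other seats first absorbed $O$ of her competitors, and the $K$ seats were then raffled among those left. Independent lotteries never give her more than this, whatever the preferences. Popularity ensures that a common lottery never gives her less.

### 1.1. Our contribution

We address two questions.

- *When is a common ranking better than independent rankings for every student?*
- *When do outcomes improve monotonically between these two extremes?*

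First, we prove that a common lottery strictly dominates independent lotteries for every student in every finite popular market with complete lists and a shortage of seats (Theorem 1). The hypothesis can be checked by counting first choices. The two bounds behind the theorem also quantify what can be lost when colleges are unpopular or lists are incomplete (Theorem 2). They give exact dominance in the uniformly random one-to-one market, at every size, as soon as there is one excess student (Corollary 2).

Second, we turn to the continuum model. We give a family of copulas joining the two lotteries along which every student weakly gains at every rank, for arbitrary preferences in popular markets (Theorem 3). This yields a dominance result for hybrid rules (Corollary 3). Under a stronger demand condition, cutoffs also fall when lists are incomplete and groups have different correlation levels (Theorem 4).

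Finally, we identify the limits of these results. One missing first choice can overturn dominance, and the two bounds can be approached simultaneously (Proposition 2). With Gaussian correlation, a cutoff can rise even in an arbitrarily oversubscribed market with one group (Proposition 3).

### 1.2. Outline

Section 2 sets up the finite and continuum models, and Section 3 contains definitions and preliminary results. Section 4 presents the main results. Section 5 discusses related work and Section 6 concludes. All four theorems are proved in the text, and the remaining proofs are in the Appendix.

## 2. Setup

### 2.1. Model

There are colleges $[m]=\{1,\dots,m\}$, with $m\ge2$. For $S\subseteq[m]$ and a vector $v$, write $\bar S=[m]\setminus S$ and $v(S)=\sum_{i\in S}v_i$.

A *finite market* has $n$ students. College $i$ has $c_i\ge1$ seats, and $C=c([m])$. Each student has a strictly ordered list of acceptable colleges, which is *complete* if it contains all colleges. Let $n_i$ be the number of students whose first choice is $i$. Lists are fixed and arbitrary unless stated otherwise.

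Student $s$ has a priority score $W_s^i$ at college $i$, uniformly distributed on $[0,1]$. Score vectors are independent across students. Colleges find all students acceptable and prefer higher scores.

### 2.2. Correlation

The joint distribution function of a student's scores is her *copula*. Under *single tie-breaking* (STB), her $m$ scores are equal. Under *multiple tie-breaking* (MTB), they are independent.

To interpolate, fix $\theta\in[0,1]$, draw independent uniform variables $U,U_1,\dots,U_m$, and set

$$
W^i=\begin{cases}U&\text{if }U>1-\theta,\\ (1-\theta)U_i&\text{otherwise.}\end{cases}
$$

Thus the best fraction $\theta$ of a common lottery comes first at every college, and each college orders the remaining students independently. For $\theta<1$ the copula is

$$
H_\theta(w)=w_{(1)}\prod_{r=2}^m\min\Big\{1,\frac{w_{(r)}}{1-\theta}\Big\},
$$

where $w_{(1)}\le\dots\le w_{(m)}$ are the ordered coordinates of $w$. This is an ordinal sum (Nelsen 2006). The values $\theta=0$ and $\theta=1$ give MTB and STB. Moreover, $H_\theta(w)$ is nondecreasing in $\theta$, which is the weak form of the coherence condition of Castera et al. (2025). Like STB, the copulas with $\theta>0$ have no density.

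### 2.3. Stable matching

A matching assigns students to acceptable colleges within capacity. It is *stable* if no student prefers to her assignment a college that has a vacant seat or has admitted someone with a lower score. The outcome we study is the student-optimal stable matching $\mu$. Under STB it is given by serial dictatorship: in decreasing order of score, each student takes her favorite acceptable college that has a seat left.

We use two classical facts. College-proposing deferred acceptance ends in a stable matching, in whatever order the offers are made (Gale and Shapley 1962). The set of matched students is the same in all stable matchings (Roth 1986).

In a *continuum market* (Azevedo and Leshno 2016), students have unit mass and an arbitrary distribution of lists, independent of scores. Capacities are $\alpha_i>0$, with total $A$, and a mass $p_i$ has first choice $i$. Given cutoffs $P\in[0,1]^m$, a student *passes* college $i$ if $W^i\ge P^i$, and she demands the best acceptable college that she passes. Let $D_i(P)$ be the mass demanding $i$. Stable matchings correspond to *market-clearing* cutoffs, which satisfy $D_i(P)\le\alpha_i$ with equality whenever $P^i>0$.

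The student-optimal matching has the smallest market-clearing vector $P^*$, and

$$
D(P)\le\alpha\quad\Longrightarrow\quad P^*\le P. \tag{1}
$$

Indeed, the map $\Phi^i(P)=\min\{z\in[0,1]:D_i(z,P^{-i})\le\alpha_i\}$ is monotone. Its least fixed point clears the market by continuity of demand. By Tarski's theorem, that point lies below every $P$ with $\Phi(P)\le P$.

## 3. Welfare metrics and preliminary results

**Definition 1 (Rank functions).** A *top set* of student $s$ consists of the first $k$ colleges on her list, for some $k\ge1$. Let $R_s^k$ be the probability that $\mu(s)$ lies in this set.

Raising $R_s^k$ for all $k$ is an improvement in first-order stochastic dominance. It benefits $s$ for every utility function consistent with her list.

**Definition 2 (Popularity).** A finite market is *popular* if $n_i\ge c_i$ for all $i$. A continuum market is popular if $p_i\ge\alpha_i$ for all $i$.

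The next lemma is the truncation argument of Immorlica and Mahdian (2005), in the form used by Cai and Thomas (2019).

**Lemma 1.** *Let $S$ be a top set of $s$ in a finite market. Run college-proposing deferred acceptance, in any order, with $s$ refusing all colleges outside $S$. Then $\mu(s)\in S$ if and only if $s$ receives an offer from $S$.*

*Proof.* The run ends in a matching $\nu$ that is stable for the truncated list, and it matches $s$ exactly when she receives an offer from $S$. If $\mu(s)\in S$, then $\mu$ is also stable for the truncated list, so $\nu$ matches $s$. Conversely, if $\nu$ matches $s$, then $\nu$ is stable for the true lists, because $s$ prefers $\nu(s)$ to every deleted college. She weakly prefers $\mu(s)$ to $\nu(s)$, so $\mu(s)\in S$. ∎

The lemma shows why a common lottery is not obviously desirable: each student would rather have independent scores herself.

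**Proposition 1.** *Suppose that lists are complete and $n>C$. Fix the copulas of all students other than $s$. Replacing a common score by independent scores for $s$ leaves $R_s^1$ unchanged and strictly increases $R_s^k$ for every $k\ge2$.*

*Proof.* Fix the other students' scores and run college-proposing deferred acceptance without $s$. All seats fill. Let $\tau_i$ be the score at $i$ of the last student to whom $i$ makes an offer, so that $0<\tau_i<1$ almost surely.

Now insert $s$ as in Lemma 1, keeping the order of the other offers. Her refusals change nothing, so the two runs agree until a college in $S$ reaches her. This happens exactly when $W_s^i>\tau_i$ for some $i\in S$. She therefore misses $S$ with probability $\prod_{i\in S}\tau_i$ under independent scores, and $\min_{i\in S}\tau_i$ under a common score. ∎

We also need a standard comparison of cutoffs.

**Lemma 2.** *Consider a continuum market with complete lists and a copula with positive density. If $P,Q\in(0,1]^m$ and $D(P)\le D(Q)$, then $P\ge Q$.*

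*Proof.* Suppose that $I=\{i:P^i<Q^i\}$ is nonempty. Moving from $Q$ to $P$ makes the colleges in $I$ easier to pass and the others weakly harder. Hence everyone who demands a college in $I$ at $Q$ still does so at $P$. In addition, a positive mass passes no college at $Q$ but passes one at $P$, necessarily in $I$. Total demand for $I$ is thus strictly larger at $P$, a contradiction. ∎

## 4. Main results

Section 4.1 compares the two lotteries in finite markets. Section 4.2 treats intermediate correlation in the continuum, and Section 4.3 examines the assumptions.

### 4.1. Tie-breaking in finite markets

**Theorem 1 (Every student prefers a common lottery).** *Consider any finite popular market with complete lists and $n>C$. For every student $s$,*

$$
R_s^k(\mathrm{STB})>R_s^k(\mathrm{MTB})\qquad\text{for all }1\le k<m,
$$

*and $R_s^m(\mathrm{STB})=R_s^m(\mathrm{MTB})=C/n$.*

We derive this from two bounds that require neither popularity nor complete lists. For a set $S$, let $\ell_S$ be the number of students who list every college in $S$. Let $\Delta_j=\max\{c_j-n_j,0\}$ be the number of first choices that college $j$ lacks.

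**Theorem 2 (Bounds for arbitrary lists).** *In any finite market, let $S$ consist of the first $k$ colleges of student $s$, and suppose that $\ell_S>C$. Then*

$$
R_s^k(\mathrm{STB})\ \ge\ \frac{c(S)}{n-c(\bar S)+\Delta(\bar S)}, \tag{2}
$$

$$
R_s^k(\mathrm{MTB})\ \le\ \frac{c(S)}{\ell_S-c(\bar S)}. \tag{3}
$$

*If lists are complete and some student other than $s$ prefers a college in $S$ to a college in $\bar S$, then (3) is strict.*

*Proof of (2).* For each $j\in\bar S$, choose $\min\{c_j,n_j\}$ students whose first choice is $j$. Let $Y$ be the set of all chosen students. Then $|Y|=c(\bar S)-\Delta(\bar S)$, and $s\notin Y$ because her first choice is in $S$.

Consider serial dictatorship just before $s$ chooses. Suppose that $b_j$ of the students chosen for $j$ precede her. Then at least $b_j$ seats of $j$ are taken: either each of these students took one, or one of them found all $c_j\ge b_j$ seats taken.

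Summing over $j$, the number of predecessors of $s$ assigned to $\bar S$ is at least the number of her predecessors in $Y$. So the number assigned to $S$ is at most the number of her predecessors outside $Y$. If $s$ is among the first $c(S)$ of the $n-|Y|$ students outside $Y$, she therefore obtains a seat in $S$. This event has probability $c(S)/(n-|Y|)$. ∎

*Proof of (3).* The idea is to let the colleges outside $S$ fill first. These initial offers cannot place $s$ in $S$, and they limit how long the rest of the algorithm can run.

*Step 1: revealing the rankings.* Give each college an infinite sequence of student names, with all entries independent and uniform. The orders of first appearance are independent uniform rankings, so they generate MTB.

Call a college *active* if it has a vacant seat and has not yet read all $n$ names. At each step, an active college reads its next entry. If the name is new to that college, the college makes an offer. The student holds the best acceptable offer she has received and releases any other, with $s$ refusing all colleges in $\bar S$.

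We choose the reader as a function of the past, so each name read is conditionally uniform. The process ends almost surely, and it is a run of the kind described in Lemma 1. It remains to bound the probability that a college in $S$ reads $s$.

*Step 2: the order of offers.* Choose a reader in $\bar S$ whenever one is active. The *first stage* ends at the first time when none is active. Let $F$ be the current number of students other than $s$ who hold an offer, and let $F_0\le c(\bar S)$ be its value at the end of the first stage. The number $F$ never decreases.

At the end of the first stage, each college in $\bar S$ is full or has read every name. In either case it never holds more students afterwards than it does then. From that time on, $h=F-F_0$ is therefore at most the number of occupied seats in $S$. With $K=c(S)$, we obtain $0\le h\le K$, and $h\le K-1$ whenever a college in $S$ is active.

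*Step 3: a submartingale.* Put $d=\ell_S-c(\bar S)>K$ and

$$
\varphi(h)=\frac{d-K}{d-h},\qquad 0\le h\le K.
$$

This function is increasing and takes values in $(0,1]$. From the end of the first stage, let $X=\varphi(h)$ as long as no college in $S$ has read $s$, and let $X=0$ afterwards. Initially $X=\varphi(0)$.

Consider a step at which $X>0$. If the reader is in $\bar S$, then $X$ cannot decrease.

Suppose instead that the reader is in $S$. At least $\ell_S-1-F\ge d-1-h$ students other than $s$ list all of $S$ and hold no offer. The reader has not read any of them before, since they would otherwise hold an offer. Reading one of them raises $h$ by one. Reading $s$ sends $X$ to zero, and no other name lowers $X$. The expected change in $X$ is thus at least

$$
\frac{(d-1-h)\big(\varphi(h+1)-\varphi(h)\big)-\varphi(h)}{n}
=\frac{(d-1-h)\varphi(h+1)-(d-h)\varphi(h)}{n}=0 .
$$

So $X$ is a bounded submartingale. By Lemma 1,

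$$
1-R_s^k(\mathrm{MTB})\ \ge\ \mathbb E[X_{\mathrm{end}}]\ \ge\ \varphi(0)=1-\frac Kd .
$$

*Step 4: strictness.* Suppose that lists are complete and that $t\ne s$ prefers $i\in S$ to $j\in\bar S$. Let $i$ be the first college in $S$ to read. With positive probability, the first stage reads exactly $c(\bar S)$ names, all distinct and different from $s$, college $j$ is the one that reads $t$, and $i$ then reads $t$.

On this event $t$ moves to $i$, we still have $h=0$ and $X>0$, and $j$ reads next. Since $F=c(\bar S)\le n-2$, some student other than $s$ has never been read. So at this step $X$ rises with positive probability and cannot fall. Hence $\mathbb E[X_{\mathrm{end}}]>\varphi(0)$. ∎

*Proof of Theorem 1.* Here $\ell_S=n$ and $\Delta=0$, so the right-hand sides of (2) and (3) both equal $c(S)/(n-c(\bar S))$.

Let $k<m$. If another student prefers a college in $S$ to one in $\bar S$, then (3) is strict. Otherwise, every other student ranks all of $\bar S$ above all of $S$. Under STB, student $s$ then obtains $S$ whenever she is among the first $C$ students. As $n>C$ and $c(\bar S)>0$, we have $C/n>c(S)/(n-c(\bar S))$, so (2) is strict.

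For $k=m$, the bounds read $R_s^m(\mathrm{MTB})\le C/n\le R_s^m(\mathrm{STB})$. Both rules fill exactly $C$ seats, so summing over students forces equality. ∎

Theorem 1 says that the second chances offered by independent lotteries do not raise anyone's probability of admission, while they lower everyone's probability of a top-$k$ college for all $k<m$. The comparison holds for any selection of stable matchings, because the stable matching is unique under STB and $\mu$ is the most favorable one under MTB.

Theorem 2 also controls markets that violate the hypotheses. Whenever $\ell_S>C$,

$$
R_s^k(\mathrm{STB})\ \ge\ \frac{\ell_S-c(\bar S)}{n-c(\bar S)+\Delta(\bar S)}\;R_s^k(\mathrm{MTB}). \tag{4}
$$

The factor is close to one if the numbers of incomplete lists and of missing first choices are small relative to $n-C$. With complete lists it always exceeds $1-C/n$, however unpopular some colleges are.

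Combining Theorem 1 with Proposition 1 gives the following.

**Corollary 1 (A prisoner's dilemma).** *In the setting of Theorem 1, let each student choose between a common score and independent scores. For any utilities strictly consistent with the lists, choosing independent scores is a strictly dominant strategy. Every student is strictly worse off in the resulting equilibrium than if all had chosen a common score.*

Since (3) holds for each preference profile, it also applies to random preferences. In the *logit* model with weights $w_i>0$ summing to one, a list is drawn by sampling all colleges without replacement, with probabilities proportional to the weights.

**Corollary 2 (Random one-to-one markets).** *Suppose that every college has one seat, lists are independent draws from the logit model, and $(n-1)w_i\ge1$ for all $i$. Conditional on her own list, every student has*

$$
R_s^k(\mathrm{MTB})<\frac{k}{n-m+k}\le R_s^k(\mathrm{STB})\qquad\text{for }1\le k<m.
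$$

*For uniformly random lists, this holds whenever $n>m$.*

*Proof sketch.* The realized market need not be popular, so we replace (2) by an induction on $n$. The complete proof is in Appendix A.1.

### 4.2. Comparative statics

We now consider continuum markets with copula $H_\theta$. For a nonempty set $S$, let $x_S(\theta)$ be the probability of passing at least one college in $S$. Then $R_s^k=x_S$ for the corresponding top set, and the cutoff of college $i$ is $1-x_{\{i\}}$.

**Theorem 3 (Welfare is monotone in correlation).** *In any popular continuum market with complete lists and $A<1$, the function $x_S(\theta)$ is nondecreasing on $[0,1]$ for every $S$. Hence all cutoffs are nonincreasing in $\theta$, and $R_s^k$ is nondecreasing for every student and every $k$.*

*Proof.* *Step 1: the stable matching.* This step uses only complete lists, $A<1$, and $p_i>0$. All market-clearing cutoffs are positive, since otherwise everyone would be matched. So every college is full.

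Call a student *early* if $U>1-\theta$. If $P^i>1-\theta$, only early students pass $i$, and they fill it. Otherwise all early students pass $i$. Thus, as early students arrive in decreasing order of $U$, each college stays open exactly until it is full. They are assigned by serial dictatorship.

Let $e_i(t)$ be the mass of seats of $i$ taken by the first mass $t$ of students in serial dictatorship, and let $t_i\le A$ be the time at which $i$ fills. If $\theta\ge t_i$, then $P^i=1-t_i$.

For $\theta\le A$, the students who are not early form a market with independent scores and the original distribution of lists. After rescaling its mass and its scores, this market has capacities and cutoffs

$$
r_i(\theta)=\frac{\alpha_i-e_i(\theta)}{1-\theta},\qquad Q^i(\theta)=\min\Big\{1,\frac{P^i}{1-\theta}\Big\}.
$$

By Lemma 2, $Q(\theta)$ is the unique vector at which demand under independent scores equals $r(\theta)$. In particular, the market-clearing cutoffs are unique for every $\theta$.

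*Step 2: the remaining market becomes more selective.* Let $\theta<\theta'\le A$. We claim that $r_i(\theta')\le r_i(\theta)$. This is clear if $\theta'\ge t_i$, since then $r_i(\theta')=0$.

Otherwise, college $i$ admits all its first-choice applicants up to time $\theta'$. Thus $e_i(\theta)\ge p_i\theta$, and popularity gives $r_i(\theta)\le p_i$. Also $e_i(\theta')-e_i(\theta)\ge p_i(\theta'-\theta)$, so

$$
(1-\theta')r_i(\theta')\le(1-\theta)r_i(\theta)-p_i(\theta'-\theta)\le(1-\theta')r_i(\theta).
$$

This proves the claim. By Lemma 2, every $Q^i(\theta)$ is nondecreasing on $[0,A]$.

*Step 3: the unmatched mass is fixed.* For $\theta\le A$, counting unmatched students gives

$$
(1-\theta)\prod_{i\in[m]}Q^i(\theta)=1-A.
$$

Let $t_S=\max_{i\in S}t_i$. For $\theta\le t_S$, every early student passes some college in $S$, so

$$
1-x_S(\theta)=(1-\theta)\prod_{i\in S}Q^i(\theta)=\frac{1-A}{\prod_{j\in\bar S}Q^j(\theta)}.
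$$

This is nonincreasing by Step 2. For $\theta\ge t_S$, we have $x_S(\theta)=t_S$. ∎

Theorem 3 derives weakly decreasing cutoffs from a condition on primitives, for any number of colleges. Its conclusion is also stronger than decreasing cutoffs. Lower cutoffs alone guarantee only more first choices for the students whose correlation rises, whereas here they weakly gain at every rank.

The theorem can be applied to part of a market. Suppose that the colleges are partitioned into *blocks*, such as districts or fields of study. Each student lists some of the blocks, one after another, and lists every college in each of them. The orders of blocks and within blocks are arbitrary, as is total capacity. Scores are independent across blocks, and block $T$ uses the copula $H_{\theta_T}$.

The *pool* of $T$ consists of the students who list $T$ and pass no college in a block they prefer. Call $T$ *popular* if, under MTB, its pool has mass greater than $\alpha(T)$ and each $i\in T$ is the favorite college within $T$ of a mass at least $\alpha_i$ of the pool.

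**Corollary 3 (Hybrid rules).** *Raising $\theta_T$ in a popular block weakly increases $R_s^k$ for every student and every $k$. In particular, every student weakly prefers to MTB the rule that gives each popular block its own common lottery.*

*Proof sketch.* The mass and composition of the pools do not depend on the correlation within blocks, so Theorem 3 applies to the pool of $T$. The complete proof is in Appendix A.2.

Finally, we allow differential correlation and arbitrary incomplete lists. Divide the students into groups of positive mass. Group $g$ has its own distribution of lists and the copula $H_{\theta_g}$, and scores are independent of lists within each group.

**Theorem 4 (Differential correlation).** *Suppose that every list contains at most $L$ colleges, where $L\ge2$, and that $p_i\ge(L-1)\alpha_i$ for all $i$. Then raising $\theta_g$ weakly lowers every cutoff. Consequently, it weakly increases*

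1. *$R_s^k$ for all $k$ and all students outside group $g$,*
2. *$R_s^1$ for all students in group $g$, and*
3. *the unmatched share of group $g$.*

*Proof.* Let $P$ be the initial cutoffs. First-choice demand gives $p_i(1-P^i)\le\alpha_i$, so $(L-1)(1-P^i)\le1$.

Consider a student in group $g$ who lists $i$, and let $B$ be the set of colleges she prefers to $i$. Put $u=1-\theta_g$ and $b=\min_{j\in B}P^j$, with $b=1$ if $B$ is empty. Holding $P$ fixed, her probability of demanding $i$ is continuous in $u$. It equals $\max\{b-P^i,0\}$ when $u\le\max\{b,P^i\}$, and otherwise it equals

$$
(u-P^i)\prod_{j\in B}\min\{1,P^j/u\}.
$$

Except at finitely many points, the logarithmic derivative of this expression in $u$ exists and is at least $1/(u-P^i)-(L-1)/u$. This is nonnegative because $(L-1)(1-P^i/u)\le(L-1)(1-P^i)\le1$.

Raising $\theta_g$ therefore weakly lowers demand at $P$ for every college. By (1), the new cutoffs are at most $P$, which gives the first two conclusions. Every college is full before and after the change, because a zero cutoff attracts demand at least $p_i\ge\alpha_i$. The total matched mass is thus constant, which gives the third. ∎

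### 4.3. The role of the assumptions

We first show that the popularity threshold cannot be lowered.

**Proposition 2 (Sharpness).**

1. *There is a finite market with complete lists, $n>C$, and $\Delta([m])=1$ in which $R_s^2(\mathrm{MTB})>R_s^2(\mathrm{STB})$ for some student $s$.*
2. *Fix $\rho\in(0,1)$ and $a,b>0$ with $a+b<1$. There is a sequence of continuum markets with complete lists and $p_i\ge\rho\alpha_i$ for all $i$, each with a set $S$ that is a top set for a positive mass of students, such that $\alpha(S)=a$, $\alpha(\bar S)=b$, and*

$$
x_S(\mathrm{STB})=\frac{a}{1-\rho b},\qquad x_S(\mathrm{MTB})\longrightarrow\frac{a}{1-b}.
$$

The proof is in Appendix A.3. The two values in the second part are the bounds (2) and (3) in units of mass. These markets have unique stable matchings, so large finite samples from them approach the same values (Azevedo and Leshno 2016). Thus the factor in (4) is asymptotically best possible for complete lists, and $n_i\ge c_i$ cannot be replaced by $n_i\ge\rho c_i$ for any $\rho<1$.

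Second, the choice of path in Theorem 3 matters.

**Proposition 3 (Gaussian correlation can raise a cutoff).** *For every $M\ge1$, there is a continuum market with four colleges, one group, complete lists, $A<1$, and $p_i\ge M\alpha_i$ for all $i$, with the following property. Under the Gaussian copula with common pairwise correlation $\gamma$, there are $0<\gamma<\gamma'<1$ such that some cutoff is strictly higher at $\gamma'$ than at $\gamma$.*

*Proof sketch.* Two equally selective colleges are shared by students who try both and students who try only one. A little noise shifts seats toward the former, which relieves the college that they list third. The complete proof is in Appendix A.4.

Hence no amount of oversubscription guarantees decreasing cutoffs for the Gaussian family, which is the leading example in Castera et al. (2025).

## 5. Related literature

**Tie-breaking.** Abdulkadiroğlu, Pathak, and Roth (2009) document a trade-off in New York City: STB assigns more students to their top choices, while MTB leaves fewer unassigned. Ashlagi, Nikzad, and Romm (2019) and Arnosti (2023) study this trade-off in large random markets. Arnosti shows that the comparison depends on list length, so unanimous dominance cannot be expected for arbitrary incomplete lists.

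The principle that popular colleges should share a lottery is due to Ashlagi and Nikzad (2020). They prove an asymptotic dominance result for realized rank distributions under uniformly random preferences. Corollary 2 is an exact counterpart for assignment probabilities.

The closest work is Allman, Ashlagi, and Nikzad (2023), from which we take the definition of popularity. Theorem 1 establishes their dominance conclusion in finite markets and without the logit assumption. Corollary 3 is modeled on their theorem for hybrid rules under nested logit preferences.

**Correlated rankings and monoculture.** The copula formulation and the notion of differential correlation come from Castera et al. (2025). The three consequences in Theorem 4 are weak forms of their comparative statics, and the passage from cutoffs to those consequences is their argument. Their numerical examples of rising cutoffs have two groups and a college with low demand. Proposition 3 shows that neither feature is needed. Peng and Garg (2023) compare common and independent evaluation in symmetric markets whose applicants differ in quality, a feature absent from our model.

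**Methods.** Revealing a random ranking by sampling with replacement goes back to Wilson (1972) and Knuth (1976). Knoblauch (2009) studies random proposers facing arbitrary preferences on the other side. Cai and Thomas (2019) combine such sampling with truncation to give a short proof of the disadvantage of the long side found by Ashlagi, Kanoria, and Leshno (2017). Our proof of (3) starts from that combination. It adds the order of offers and the resulting exact bound, which coincides with the guarantee (2). The thresholds in Proposition 1 are a form of the menu description of Gonczarowski, Heffetz, and Thomas (2023). For serial dictatorship with a continuum of students, see Che and Kojima (2010).

## 6. Conclusion

When seats are scarce, lists are complete, and every college is popular, the choice between a common lottery and independent lotteries involves no ex ante trade-off among students. Each of them prefers the common lottery, in a market of any size and for any preferences. A designer can verify popularity from first choices alone, and can use (4) to bound the loss when the hypotheses hold only approximately.

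Several questions remain open. Theorem 3 concerns the continuum, and we do not know whether its monotonicity holds exactly in finite markets. Our model also treats priorities as pure lotteries with identical marginals. It would be useful to know which priority classes and lottery weights preserve unanimous dominance.

## Appendix A. Omitted proofs

### A.1. Proof of Corollary 2

Summing the condition on the weights gives $n>m$. Inequality (3) holds for every realization of the other lists, and it is strict with positive probability. This proves the bound for MTB.

For STB, we prove the following claim by induction on $n$. Suppose that there are $K$ colleges in the top set $S$ and $O$ outside it, that $K+O<n$, and that all normalized weights are at least $1/(n-1)$. Then $s$ obtains $S$ with probability at least $K/d$, where $d=n-O$.

The claim is trivial if $K=0$, so let $K\ge1$. With probability $1/n$, student $s$ chooses first. Otherwise the first student takes a college outside $S$ with some probability $\pi\ge O/(n-1)$. Remove that student and her college. The lists of the remaining students other than $s$, restricted to the remaining colleges, are again independent logit lists. Each remaining normalized weight is at least

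$$
\frac{1/(n-1)}{1-1/(n-1)}=\frac1{n-2}.
$$

By induction, the desired probability is at least

$$
\frac1n+\frac{n-1}{n}\Big(\pi\,\frac Kd+(1-\pi)\frac{K-1}{d-1}\Big).
$$

This expression is increasing in $\pi$ because $d>K$. At $\pi=O/(n-1)$ it equals

$$
\frac1n+\frac{OK}{nd}+\frac{K-1}{n}=\frac Kd.
$$

Taking $K=k$ and $O=m-k$ completes the proof. ∎

### A.2. Proof of Corollary 3

Let $x_T$ be the probability of passing some college in block $T$. A student who lists $T$ belongs to its pool with probability $\prod_{T'}(1-x_{T'})$, where $T'$ ranges over the blocks she prefers. This event is independent of her scores in $T$. The mass $\pi_T(x)$ of the pool and its distribution of lists therefore depend only on $x=(x_T)_T$. Cutoffs clear the whole market exactly when they clear each block for its pool.

Suppose that the cutoffs of $T$ clear it for a pool of mass $\pi_T$. If they are all positive, then $\pi_Tx_T=\alpha(T)$. If one is zero, then $x_T=1$ and $\pi_T\le\alpha(T)$. Hence every market-clearing vector induces a solution of

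$$
x_T=\min\{1,\alpha(T)/\pi_T(x)\}\qquad\text{for all }T, \tag{5}
$$

where the minimum is $1$ if $\pi_T(x)=0$. Conversely, given a solution of (5), choose clearing cutoffs for each block and its pool. They reproduce the probabilities $x_T$, so they clear the whole market.

It follows that the smallest market-clearing vector induces the greatest solution of (5). This system does not involve the parameters $\theta_T$, so neither do the masses and list distributions of the pools. Within each block, the cutoffs are the smallest ones that clear it for its pool, since substituting those cutoffs preserves $x_T$.

Raising $\theta_T$ thus changes no cutoff outside $T$. If $T$ is popular, Theorem 3 applies to its pool after rescaling, and shows that $x_S$ weakly increases for every nonempty $S\subseteq T$.

Every top set is a union of whole blocks and a subset of one further block. By independence across blocks, the probability of missing it is the product of the probabilities of missing these parts. None of the factors increases. ∎

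### A.3. Proof of Proposition 2

*Part 1.* Take three colleges with one seat each and four students. Student $s$ has the list $123$, student $u$ has $132$, and students $v$ and $w$ have $213$. Only college $3$ lacks a first choice. Let $S=\{1,2\}$.

Under STB, if the first two students are different from $s$, they take colleges $1$ and $2$. So $R_s^2(\mathrm{STB})=1/2$.

Under MTB, use the process in the proof of (3), but let colleges $1$ and $2$ read first. With probability $1/2$, they read $s$ before reading two distinct other students. There is also a disjoint event of positive probability on which $1$ reads $v$, then $2$ reads $u$, then $3$ reads $u$ and attracts her, and finally $2$ reads $s$. By Lemma 1, $R_s^2(\mathrm{MTB})>1/2$.

*Part 2.* Let $S$ contain $J$ colleges of capacity $a/J$ each, and add one college $0$ of capacity $b$. A mass $\rho b$ lists college $0$ first, a small mass $\varepsilon>0$ lists it last, and everyone else lists it second. In each class the order of $S$ is uniformly distributed. The colleges in $S$ are popular, and $p_0=\rho\alpha_0$. Step 1 of the proof of Theorem 3 shows that the cutoffs are unique under both rules.

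Under STB, everyone receives her first choice until the colleges in $S$ fill simultaneously, at time $a/(1-\rho b)$. This time is $x_S(\mathrm{STB})$.

Under MTB, uniqueness and symmetry give a common passing probability $q$ for the colleges in $S$. Since $x_S=1-(1-q)^J\le a+b<1$, we have $q\to0$ as $J\to\infty$. Let $q_0$ be the probability of passing college $0$. The students who pass college $0$ but do not attend it have mass at most $q+\varepsilon$, so $q_0=b+O(q+\varepsilon)$. Every student who passes a college in $S$ attends either $S$ or college $0$. By independence,

$$
x_S=a+q_0x_S+O(q+\varepsilon)=a+bx_S+O(q+\varepsilon).
$$

Letting $J\to\infty$ and $\varepsilon\to0$ gives $x_S\to a/(1-b)$. ∎

### A.4. Proof of Proposition 3

Let $\lambda=1/(7M)$ and $\alpha=\frac\lambda4(1,1,3,7)$. Give mass $1/8$ to each of the lists

$$
1234,\quad2134,\quad1432,\quad2431,\quad3412,\quad3421,\quad4312,\quad4321.
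$$

Then $A=3\lambda<1$ and $p_i=1/4\ge M\alpha_i$. Under STB the colleges fill at times $\lambda,\lambda,2\lambda,3\lambda$.

Let $q_i=1-P^i$ be the passing probabilities at correlation $\gamma$. The market is symmetric in colleges $1$ and $2$, so its smallest clearing vector has $q_1=q_2=:q$. All colleges are full.

As $\gamma\to1$, the Gaussian copula converges uniformly to the STB copula. Demand is a fixed linear combination of values of the copula, so every limit point of the cutoffs clears the STB market. By Step 1 of the proof of Theorem 3, it follows that

$$
(q,q_3,q_4)\longrightarrow(\lambda,2\lambda,3\lambda).
$$

Put $\sigma=\sqrt{1-\gamma}$. On the normal scale, the scores are $\sqrt\gamma\,Z+\sigma Z_i$, where $Z,Z_1,\dots,Z_4$ are independent standard normal variables. The thresholds $z_1=z_2$, $z_3$, and $z_4$ converge to finite, strictly decreasing limits. By Gaussian tail bounds, outside an event of probability $o(\sigma)$, passing college $1$ or $2$ implies passing $3$, and passing $3$ implies passing $4$.

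Let $x$ be the probability of passing $1$ or $2$. Up to errors $o(\sigma)$, demand for colleges $1$, $2$, and $3$ is as follows.

- The lists $1234$ and $2134$ demand $\{1,2\}$ with probability $x$, and college $3$ with probability $q_3-x$.
- The lists $1432$ and $2431$ demand $\{1,2\}$ with probability $q$, and never demand $3$.
- The lists $3412$ and $3421$ demand $3$ with probability $q_3$, and never demand $\{1,2\}$.
- The lists $4312$ and $4321$ demand none of these colleges.

Market clearing for $\{1,2\}$ and for college $3$ therefore gives

$$
x+q=2\lambda+o(\sigma),\qquad 2q_3-x=3\lambda+o(\sigma).
$$

Consequently,

$$
q_3=2\lambda+\frac{x-q}{4}+o(\sigma).
$$

The difference $x-q$ is the probability of passing $2$ and failing $1$. This happens whenever $|\sqrt\gamma\,Z-z_1|\le\sigma$, $Z_1<-1$, and $Z_2>1$. Hence $x-q\ge\kappa\sigma$ for some constant $\kappa>0$ and all $\gamma$ close to $1$.

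Thus $q_3>2\lambda$ for all $\gamma$ close to $1$, while $q_3\to2\lambda$. We can therefore choose $\gamma<\gamma'<1$ with $q_3(\gamma)>q_3(\gamma')$, and the cutoff of college $3$ is strictly higher at $\gamma'$. ∎
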